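# Global Lagrangian relations for billiards with multiple collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Féjoz, Knauf and Montgomery showed that the regular Euclidean billiard trajectories reflecting off a given sequence of linear subspaces form a Lagrangian relation on the space of lines. We prove a global version that includes multiple and grazing collisions, for arbitrary closed convex scatterers and any smooth strongly convex norm. The completed relation is an embedded Lipschitz Lagrangian without boundary, and its topology depends only on the first and last scatterers. We determine the closure of the original relation for generic subspaces and for three bodies. We also show that the unreduced completed relations compose and, for nondegenerate scatterers, form a finite semigroup.

## 1. Introduction

### Previous results

Fix linear subspaces $L_1,\dots,L_k$ of equal codimension in a Euclidean space. Consider the billiard trajectories that hit them in this order, with distinct consecutive collision points and no edge inside a subspace. The main theorem of [FKM] says that their pairs (incoming line, outgoing line) form a smooth Lagrangian relation, and that such a pair determines the trajectory.

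Vasy [V, Appendix B] had shown that the broken bicharacteristic relation of many-body scattering is a finite union of smooth Lagrangians, one for each collision pattern. Bolotin [Bo] proved shadowing theorems for nondegenerate trajectories, and Gasiorek [G] counted three-body collisions. These results do not show that the pieces fit together into a manifold when collisions merge or graze. The closures of the relations, and their composition, are Questions 1 and 2 of [FKM, §9].

Uniqueness in [FKM], like the uniform collision bound of Burago, Ferleger and Kononenko [BFK], is proved with CAT(0) geometry. That tool is unavailable for non-Euclidean norms, where local finiteness of reflections is the subject of recent work of Barinov and Ivanov [BI].

### Setting

Let $E=\mathbb R^n$, $n\ge2$, with Euclidean norm $|\cdot|$ and distance $d$. For a closed convex set $C$, write $\operatorname{rec}C$ for its recession cone. For $q\in C$, put
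$$N_C(q)=\{u:\langle u,y-q\rangle\le0\text{ for all }y\in C\}.$$

Fix a convex body $P$ of *momenta*, with $0$ in its interior and with smooth boundary $S$ of positive curvature. It defines a possibly asymmetric norm $F(x)=\max_{p\in P}\langle p,x\rangle$. The *Euclidean case* is the unit ball. Relativistic particles give another example.

Let $H$ be the square of the gauge of $P$, so that $P=\{H\le1\}$. There are constants $0<\alpha\le\beta$ with
$$\tfrac\alpha2|p'-p|^2\le H(p')-H(p)-\langle\nabla H(p),p'-p\rangle\le\tfrac\beta2|p'-p|^2. \tag{1}$$
Let $v(p)$ be the outer unit normal at $p\in S$, and put $c=\alpha/\max_S|\nabla H|$. Then
$$\langle v(p),p-p'\rangle\ge\tfrac c2|p-p'|^2\qquad(p\in S,\ p'\in P). \tag{2}$$
In the Euclidean case $v(p)=p$ and we can take $c=1$.

The oriented lines $x+\mathbb Rv(p)$ form the manifold $T^*S$, with Liouville form $\lambda=\langle x,dp\rangle$. Pairs of lines carry the symplectic form $d(\lambda_+-\lambda_-)$. A *Lipschitz Lagrangian* is a set that is locally a Lipschitz graph in $C^1$ coordinates and has Lagrangian tangent spaces almost everywhere. It is *exact* if $\lambda_+-\lambda_-$ has a locally Lipschitz primitive on it.

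An *itinerary* is a sequence $I=(C_1,\dots,C_k)$, $k\ge1$, of nonempty closed convex proper subsets of $E$. They may repeat, intersect, have corners and have any dimensions.

**Definition.** A *chain* from $A$ to $B$ consists of points $q_0=A$, $q_i\in C_i$, $q_{k+1}=B$ and momenta $p_0,\dots,p_k\in P$ such that
$$e_i:=q_{i+1}-q_i\in N_P(p_i),\qquad u_i:=p_i-p_{i-1}\in N_{C_i}(q_i).$$

Put $\tau_i=|e_i|$. Put $v_i=v(p_i)$ if $p_i\in S$, and $v_i=0$ otherwise, so that $e_i=\tau_iv_i$. Between two edges of positive length this is the usual reflection law [FKM, GT], with undeflected crossing allowed as in [FKM]. Within a multiple collision the momentum may enter the interior of $P$.

If $A\notin C_1$ and $B\notin C_k$, extend the first and last edges to infinity and call the resulting curve a *trajectory*. Its *incoming ray* is the part before it first meets $C_1$. Its *outgoing ray* is the part after it last meets $C_k$. Any points of these rays can serve as $A$ and $B$. Let $\widehat{\mathcal R}(I)$ be the set of pairs (incoming line, outgoing line) of trajectories.

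### Results

Let $\mathcal U$ be the open set of pairs of lines whose directions satisfy $-v_-\notin\operatorname{rec}C_1$ and $v_+\notin\operatorname{rec}C_k$. Let
$$Z=\{(A,B):d(A,C_1)=d(B,C_k)=1\}.$$

**Theorem 1 (global Lagrangian theorem).** *For every itinerary the following hold.*

*(a) $\widehat{\mathcal R}(I)$ is an embedded exact Lipschitz Lagrangian without boundary, and it is a closed subset of $\mathcal U$. A $C^1$ diffeomorphism from a neighbourhood of it onto an open subset of $Z\times S\times S$ takes it to the graph of a $c^{-1}$-Lipschitz map $Z\to S\times S$.*

*(b) Let $A\notin C_1$. For each $B\notin C_k$, exactly one trajectory has $A$ on its incoming ray and $B$ on its outgoing ray. For each unit vector $v_+\notin\operatorname{rec}C_k$, exactly one has $A$ on its incoming ray and outgoing direction $v_+$.*

*(c) Let each $C_i'$ be within Hausdorff distance $\varepsilon$ of $C_i$. Chains for $I$ and $I'$ with the same endpoints $(A,B)\in Z$ satisfy*
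$$|p_0-p_0'|^2+|p_k-p_k'|^2\le4k\varepsilon\operatorname{diam}(P)/c.$$

For subspaces of codimensions $d_i$, part (a) gives a homeomorphism
$$\widehat{\mathcal R}(I)\cong S^{d_1-1}\times S^{d_k-1}\times\mathbb R^{2n-d_1-d_k}.$$
The Lipschitz constant in (a) does not depend on the scatterers or their number. "Lipschitz" cannot be improved to $C^1$ (see §4). Part (c) gives a uniform form of the convergence under thickening suggested in [FKM, §6.1].

Now let $C_i=L_i$ be linear subspaces. Call a chain, and its trajectory, *regular* if all $\tau_i>0$ and $v_{i-1},v_i\notin L_i$. Let $\mathcal R(I)\subset\widehat{\mathcal R}(I)$ be the relation formed by the regular trajectories. Its image $\Sigma$ under $\pi=(p_0,p_k)$ is the *scattering front*.

The definition in [FKM] also forbids unlisted collisions with members of a given finite collection of subspaces. Call such regular trajectories *strict*. Strictness is not an open condition, and it must be dropped for their theorem to hold literally. For example, let the collection be the two axes in $\mathbb R^2$ and let $I=(L_1)$. Strict trajectories are then perpendicular to $L_1$ or pass through $0$, so they form a set of dimension one instead of two.

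**Theorem 2 (the regular part and its front).**

*(a) $\mathcal R(I)$ is open in $\widehat{\mathcal R}(I)$ and smooth, and the vertices are smooth functions on it.*

*(b) A point $\sigma\in\Sigma$ determines all the momenta $p_i$, continuously. The fibre $\pi^{-1}(\sigma)$ is a relatively open convex polyhedral cone, of some dimension $r(\sigma)$.*

*(c) On the open dense subset of $\Sigma$ where $r$ is locally constant, $\Sigma$ is a smooth embedded submanifold of $S\times S$ of codimension $r$. Over this subset, $\mathcal R(I)$ is open in the conormal bundle of $\Sigma$, after reversing the sign of the incoming covector.*

Part (a) recovers the theorem of [FKM].

For the closure problem, take the Euclidean case and $0<\dim L_i<n$. An *elastic path* consists of numbers $a_0,\dots,a_k\ge0$ with sum $\pi$ and unit-speed great circles $\gamma_0,\dots,\gamma_k$ such that
$$x_i:=\gamma_i(0)=\gamma_{i-1}(a_{i-1})\in L_i,\qquad \dot\gamma_i(0)-\dot\gamma_{i-1}(a_{i-1})\perp L_i\qquad(1\le i\le k).$$
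It is *nongrazing* if $\dot\gamma_i(0)\notin L_i$ for all $i$, and *regular* if also all $a_i>0$. Elastic paths form a compact semialgebraic set $X(I)$.

For $\rho\ge0$, let $\Psi(\gamma,\rho)$ be the following pair of lines:

- the line through $\rho\dot\gamma_0(0)$ with direction $-\gamma_0(0)$;
- the line through $-\rho\dot\gamma_k(a_k)$ with direction $\gamma_k(a_k)$.

Put $\mathcal E(I)=\Psi(X(I)\times[0,\infty))$. Below, *generic* means outside a nowhere dense semialgebraic subset of a product of Grassmannians.

**Theorem 3 (closure).**

*(a) For every $I$, $\mathcal E(I)$ is exactly the set of limits of points of $\mathcal R(I_j)$, over all sequences $I_j\to I$.*

*(b) For generic $I$, $\overline{\mathcal R(I)}=\mathcal E(I)$. The nongrazing part of $X(I)$ is then a $(2n-3)$-manifold with corners, whose boundary faces are $\{a_i=0\}$.*

*(c) Consider three bodies of any masses in $\mathbb R^d$, $d\ge2$, with the centre of mass removed. Let $k\ge2$ and $L_i\ne L_{i+1}$, and let $\theta_i$ be the angle between $L_i$ and $L_{i+1}$. Then $\mathcal R(I)\neq\emptyset$ if and only if $\sum\theta_i<\pi$. In that case $\overline{\mathcal R(I)}=\mathcal E(I)$, with one exception: if $k=3$ and $\theta_1=\theta_2$, one keeps only the paths with $a_1=a_2$.*

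*The closures are unchanged if only strict trajectories are used. In (b) this refers to a generic collection $L_1,\dots,L_m$, $m\ge k$, of subspaces of codimension at least two.*

The boundary thus consists of merging collisions, collisions escaping to infinity ($a_0=0$ or $a_k=0$), grazing, and total collapse ($\rho=0$).

Finally, return to general $P$ and convex scatterers. Let $\Lambda_I$ be the set of pairs $((A,p_0),(B,p_k))$ of all chains, with no restriction on $A,B$. Call a family $\mathcal C$ of $m$ scatterers *$\kappa$-nondegenerate* if its members have a common point and
$$d\Big(x,\bigcap\mathcal A\Big)\le\kappa\max_{C\in\mathcal A}d(x,C)\qquad(x\in E,\ \emptyset\neq\mathcal A\subset\mathcal C).$$
This is a global form of the condition in [BFK]. Every finite family of linear subspaces satisfies it for some $\kappa$, since both sides are norms on $E/\bigcap\mathcal A$.

**Theorem 4 (composition).**

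*(a) $\Lambda_I$ is a Lipschitz Lagrangian relation on $T^*E$, homeomorphic to $\mathbb R^{2n}$, and $\Lambda_{IJ}=\Lambda_J\circ\Lambda_I$.*

*(b) If $\mathcal C$ is $\kappa$-nondegenerate, the words $I$ in $\mathcal C$ give only finitely many distinct relations $\Lambda_I$ and $\widehat{\mathcal R}(I)$.*

*(c) In that case, every chain with all $e_i\ne0$ and all $u_i\neq0$ has $k<b^m$, where $b=m\lceil2m\kappa^2\beta/\alpha\rceil$.*

Part (c) is a uniform collision bound of BFK type for non-Euclidean norms.

**Credit and scope.** In the Euclidean case, our trajectories are projections of geodesics in the glued space of [BFK], and Theorem 1(b) also follows from CAT(0) theory. Theorem 2(b,c) has precedents for Landau surfaces [Ph, CS]. Broken geodesics of length $\pi$ are standard in scattering theory [V]. The necessity of $\sum\theta_i<\pi$ is the unfolding argument of [FKM, G].

For other nongeneric itineraries, including those of four or more bodies, we do not determine the closure. There we obtain only $\overline{\mathcal R}\subset\mathcal E$ and $\overline{\mathcal R}\cap\mathcal U\subset\widehat{\mathcal R}$.

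## 2. Duality and uniqueness

Define
$$f_I(A,B)=\min\Big\{\sum_{i=0}^kF(q_{i+1}-q_i):q_0=A,\ q_i\in C_i,\ q_{k+1}=B\Big\}.$$
The minimum exists by coercivity. As a partial minimum of a convex function, $f=f_I$ is finite and convex.

**Lemma 5.** *The vertices of any chain attain this minimum. A chain from $A$ to $B$ with end momenta $p,p'$ exists if and only if $(-p,p')\in\partial f(A,B)$. In particular, any two points are joined by a chain.*

*Proof.* The condition $e_i\in N_P(p_i)$ is equivalent to $p_i\in\partial F(e_i)$. Compare a chain with any polygon from $A'$ to $B'$ with vertices $q_i'\in C_i$. Then
$$\sum F(e_i')-\sum F(e_i)\ge\sum\langle p_i,e_i'-e_i\rangle=\langle p_k,B'-B\rangle-\langle p_0,A'-A\rangle+\sum\langle u_i,q_i-q_i'\rangle.$$
The last sum is nonnegative. This proves minimality and $(-p_0,p_k)\in\partial f(A,B)$.

Conversely, let $(-p,p')\in\partial f(A,B)$. A minimizing polygon from $A$ to $B$ then minimizes
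$$\sum F(e_i)+\langle p,q_0\rangle-\langle p',q_{k+1}\rangle$$
over $E\times\prod C_i\times E$. Since $F$ is finite, the subdifferential sum and chain rules [R, §23] apply. They give $p_i\in\partial F(e_i)$ with $p_0=p$, $p_k=p'$ and $p_i-p_{i-1}\in N_{C_i}(q_i)$. ∎

For two chains put
$$D=\langle p_k-p_k',B-B'\rangle-\langle p_0-p_0',A-A'\rangle.$$
Summation by parts gives
$$D=\sum_{i=0}^k\langle p_i-p_i',e_i-e_i'\rangle+\sum_{i=1}^k\langle u_i-u_i',q_i-q_i'\rangle.$$
Applying (2) to the first sum yields the basic inequality
$$\frac c2\sum_{i=0}^k(\tau_i+\tau_i')|p_i-p_i'|^2+\sum_{i=1}^k\langle u_i,q_i-q_i'\rangle+\sum_{i=1}^k\langle u_i',q_i'-q_i\rangle\le D. \tag{3}$$
If the two itineraries agree, every term on the left is nonnegative.

**Lemma 6.** *Consider two chains with the same itinerary and $A=A'$. If $B=B'$, they trace the same polygonal curve. If $p_k=p_k'$ and both define trajectories, these trajectories coincide.*

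*Proof.* In both cases $D=0$. By (3), $p_i=p_i'$ whenever $\tau_i+\tau_i'>0$, so $e_i'=\tau_i'v_i$. Also $\langle u_i,q_i'-q_i\rangle=0$.

Put $t_i=\sum_{j<i}\tau_j$ and $\delta_i=t_i'-t_i$. We show by induction that $q_i'-q_i=\delta_iv_{i-1}$, and that $p_{i-1}\in S$ if $\delta_i\ne0$. This is clear for $i=1$.

Suppose it holds for some $i\le k$. If $\delta_i\neq0$, then $\langle p_i-p_{i-1},v(p_{i-1})\rangle=0$, so $p_i=p_{i-1}$ by (2). Hence $q_i'-q_i=\delta_iv_i$ in every case. Adding $e_i'-e_i=(\tau_i'-\tau_i)v_i$ gives $q_{i+1}'-q_{i+1}=\delta_{i+1}v_i$. If $\delta_{i+1}\ne0$, then $\delta_i\ne0$ or $\tau_i\ne\tau_i'$, and either way $p_i\in S$. This completes the induction.

The first curve, parametrized by Euclidean arc length, is
$$t\mapsto A+tv_0+\sum_{i=1}^k(t-t_i)_+(v_i-v_{i-1}).$$
The second has the same formula with $t_i'$ in place of $t_i$. We showed that $v_i=v_{i-1}$ whenever $t_i\ne t_i'$, so the formulas agree. If $B=B'$, the induction also gives $\delta_{k+1}=0$, so the lengths agree. ∎

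## 3. Proof of Theorem 1

**Part (b).** Uniqueness is Lemma 6, and existence for given $B$ is Lemma 5.

Let $v_+=v(p_+)\notin\operatorname{rec}C_k$. Then $\langle p_+,x\rangle<F(x)$ for all nonzero $x\in\operatorname{rec}C_k$. By compactness of the set of directions, there is $\vartheta\in(0,1)$ with
$$\langle p_+,q-A\rangle\le\vartheta F(q-A)+\text{const}\qquad(q\in C_k).$$
Since $F(q_k-A)\le\sum_{i<k}F(e_i)$, the function $\sum_{i<k}F(e_i)-\langle p_+,q_k\rangle$ is coercive on $\prod C_i$. At a minimum, the optimality conditions give a chain with $p_k=p_+$ and $B=q_k+tv_+$, for any $t\ge0$. For large $t$ we have $B\notin C_k$.

**The Lipschitz estimate.** Suppose that $A,A'$ are at distance at least $s>0$ from $C_1$, and $B,B'$ are at distance at least $s$ from $C_k$. Keeping only the terms $i=0,k$ of the first sum in (3), we obtain
$$cs\,|(p_0,p_k)-(p_0',p_k')|\le|(A,B)-(A',B')|. \tag{4}$$
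So $f$ is locally $C^{1,1}$ on $(E\setminus C_1)\times(E\setminus C_k)$, with gradient $(-p_0,p_k)$.

**The graph.** The function $h=d(\cdot,C_1)$ is convex. Outside $C_1$ it has a locally Lipschitz unit gradient. Send each pair $(A,p)$ with
$$h(A)=1,\qquad p\in S,\qquad\langle\nabla h(A),v(p)\rangle<0$$
to the line $A+\mathbb Rv(p)$. This map is a local $C^1$ diffeomorphism, because the line is transverse to $\{h=1\}$. It is injective, because a convex function on a line takes the value $1$ with negative slope at most once. So it is a diffeomorphism onto an open set of lines.

Along the incoming line of a trajectory, $h$ vanishes at $q_1$ and is positive at an earlier point. By convexity it equals $1$ at exactly one point of the incoming ray, and its slope there is negative. The same argument applies to outgoing lines.

In these coordinates, $\widehat{\mathcal R}$ is the graph of $(A,B)\mapsto(p_0,p_k)$. This map is defined on all of $Z$ by Lemma 5, and it is $c^{-1}$-Lipschitz by (4).

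**Exactness.** Almost everywhere on this graph,
$$\lambda_+-\lambda_-=\langle B,dp_k\rangle-\langle A,dp_0\rangle=dg,\qquad g=\langle p_k,B\rangle-\langle p_0,A\rangle-f. \tag{5}$$
Pullback by a locally Lipschitz map commutes with $d$ in the sense of distributions. Hence the symplectic form vanishes almost everywhere on the graph, which has dimension $2n-2$.

**Closedness.** Since $A\notin C_1$ and $B\notin C_k$, we have $\widehat{\mathcal R}\subset\mathcal U$. Take a sequence of trajectories whose lines converge in $\mathcal U$. Write $q_1=y_-+sv_0$ and $q_k=y_++tv_k$ with $y_\pm$ bounded.

The numbers $s$ are bounded below, since otherwise $-\lim v_0\in\operatorname{rec}C_1$. Likewise the numbers $t$ are bounded above. Fix points $y_i\in C_i$. Then
$$\langle p_k,q_k\rangle-\langle p_0,q_1\rangle=\sum_{i=1}^{k-1}F(e_i)+\sum_{i=1}^k\langle u_i,q_i\rangle\ge\sum_{i=1}^{k-1}F(e_i)-\operatorname{diam}(P)\sum_i|y_i|.$$
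Since $\langle p,v(p)\rangle$ has a positive minimum on $S$, it follows that $s$, $t$ and the interior edges are all bounded.

Pass to a subsequence along which all vertices and momenta converge. The normal-cone conditions persist in the limit. For large $T$, the limiting points $q_1-Tv_0$ and $q_k+Tv_k$ lie outside $C_1$ and $C_k$ respectively. So the limit is a trajectory, which proves (a).

**Part (c).** In (3) we have $D=0$ and $\tau_0,\tau_k\ge1$. Each of the $2k$ inner products on the left is at least $-\varepsilon\operatorname{diam}P$. The estimate follows. ∎

## 4. Proof of Theorem 2

**(a)** At a regular chain, the Hessian of the length with respect to the vertices is
$$\sum_{i=0}^kD^2F(e_i)[\xi_{i+1}-\xi_i,\ \xi_{i+1}-\xi_i],\qquad\xi_i\in L_i,\quad\xi_0=\xi_{k+1}=0.$$
Each $D^2F(e_i)$ is positive semidefinite with kernel $\mathbb Rv_i$. If the sum vanishes, then $\xi_1\in L_1\cap\mathbb Rv_0=0$, next $\xi_2\in L_2\cap\mathbb Rv_1=0$, and so on. Thus the Hessian is positive definite, and by convexity the minimizing vertices are unique.

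By the implicit function theorem, nearby endpoints are joined by regular chains that depend smoothly on them. The graph coordinates of §3 are smooth for subspaces, so (a) follows.

**(b)** For subspaces, replacing all points of a chain by $0$ and keeping its momenta gives another chain. Doing this to the primed chain in (3) gives
$$\frac c2\sum_{i=0}^k\tau_i|p_i-p_i'|^2\le\langle p_k-p_k',B\rangle-\langle p_0-p_0',A\rangle.$$
Fix the unprimed chain, with all $\tau_i>0$. The inequality shows that each $p_i$ is a well-defined continuous function on $\Sigma$. Put
$$W_\sigma=\Big\{(q_1,\dots,q_k)\in\prod L_i:\ q_{i+1}-q_i\in\mathbb Rv_i\ \ (1\le i<k)\Big\}.$$
The regular trajectories over $\sigma$ are the elements of $W_\sigma$ with $\langle q_{i+1}-q_i,v_i\rangle>0$ for $1\le i<k$.

Their lines are given by the linear map $q\mapsto(q_1\bmod v_0,\ q_k\bmod v_k)$. This map is injective on $W_\sigma$, by the induction in (a). This proves (b), with $r(\sigma)=\dim W_\sigma$.

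**(c)** Take a smooth curve in $\mathcal R$, with parameter $t$, such that $\dot p_0=\dot p_k=0$ at $t=0$. Apply (3) to the chains at $0$ and $t$, divide by $t^2$, and let $t\to0$. This gives $\dot p_i=0$ for all $i$, so $\dot q\in W_\sigma$. Thus $\ker d\pi$ is exactly the tangent space of the fibre, and has dimension $r(\sigma)$.

The space $W_\sigma$ is the kernel of a matrix that depends continuously on $\sigma\in\Sigma$. So $r$ is upper semicontinuous, and hence locally constant on an open dense subset.

Over that subset the $W_\sigma$ form a continuous vector bundle, in which $\mathcal R$ is open. Therefore $\pi:\mathcal R\to\Sigma$ is an open map there, and it has locally constant rank. By the constant rank theorem, $\Sigma$ is an embedded submanifold of codimension $r$.

In (5) we have $g=\sum\langle u_i,q_i\rangle=0$. So $\lambda_+-\lambda_-$ vanishes on $\mathcal R$, which therefore lies in the conormal bundle. It is open there because the dimensions agree. ∎

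**The completion need not be $C^1$.** Let $I$ consist of the two axes of the Euclidean plane. On the regular part, $v_2$ is a locally constant linear function of $v_0$, so $\pi$ has rank at most one. All other trajectories pass through $0$. On the interior of the nonregular part, $\widehat{\mathcal R}$ is therefore an open piece of the zero section, and $\pi$ has rank two.

All four components of $\widehat{\mathcal R}$ meet this interior: take $q_1=q_2=0$ and momenta near $p_0\perp L_1$, $p_1=0$, $p_2\perp L_2$. Some component also meets the regular part. If $\widehat{\mathcal R}$ were $C^1$, the closures of these two open sets would be disjoint and would disconnect that component.

## 5. Proof of Theorem 3

### Passing to the sphere

Let $q(t)$ be a regular trajectory of unit speed. Since $u_i\perp q_i$, the function $\langle q,\dot q\rangle$ is continuous, with derivative $1$. After a time shift, $|q|^2=t^2+\rho^2$. On each edge, $q=Q+tv$ with $Q\perp v$ and $|Q|=\rho$.

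If $\rho>0$, put $t=-\rho\cot s$ for $0<s<\pi$. On each edge,
$$\gamma(s):=q/|q|=(Q/\rho)\sin s-v\cos s$$
is a unit-speed great-circle arc. The inverse formulas are
$$q=\rho\gamma/\sin s,\qquad v=\dot\gamma\sin s-\gamma\cos s,\qquad Q=\rho(\gamma\sin s+\dot\gamma\cos s).$$
They identify the regular trajectories having a given $\rho>0$ with the set $X^{\rm reg}(I)$ of regular elastic paths. The asymptotic lines are $\Psi(\gamma,\rho)$.

If $\rho=0$, every $q_i$ lies in $L_i\cap\mathbb Rv_i=0$, so $k=1$. Such a trajectory is a limit of its translates along $L_1$, which have $\rho>0$. Since $\Psi$ is continuous and proper, we conclude that
$$\overline{\mathcal R(I)}=\Psi\big(\overline{X^{\rm reg}(I)}\times[0,\infty)\big). \tag{6}$$

### The universal family is a product

Let $\mathcal G$ be the product of the Grassmannians containing the $L_i$. Let $\mathcal X=\{(I,\gamma):\gamma\in X(I)\}$. This set is compact. It is semialgebraic if we use the cosines of the partial sums of the $a_i$ as coordinates.

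Let $\Delta$ be the simplex $\{a_i\ge0,\ \sum a_i=\pi\}$. Let $Y$ be the set of tuples $(x,w_0,\dots,w_k,M_1,\dots,M_k)$, where $x$ and the $w_i$ are unit vectors, $(M_i)\in\mathcal G$, and
$$w_i\perp x,\qquad x\in M_i,\qquad w_i-w_{i-1}\perp M_i.$$
Thus $Y$ describes $k$ reflections at the single point $x$.

Given a point of $\Delta\times Y$, let $R_i$ be the rotation through the angle $a_i$ from $x$ towards $w_i$ that fixes $\{x,w_i\}^\perp$. Put
$$g_0=\mathrm{id},\qquad g_{i+1}=g_iR_i,\qquad L_i=g_iM_i,\qquad\gamma_i(s)=g_i(x\cos s+w_i\sin s).$$
Then $\gamma_{i-1}(a_{i-1})=g_ix$ and $\dot\gamma_{i-1}(a_{i-1})=g_iw_{i-1}$, so this is an elastic path for $(L_i)$.

Conversely, an element of $\mathcal X$ determines $x=\gamma_0(0)$. It then determines successively $w_i=g_i^{-1}\dot\gamma_i(0)$, $g_{i+1}$ and $M_{i+1}=g_{i+1}^{-1}L_{i+1}$. We obtain a homeomorphism
$$\mathcal X\cong\Delta\times Y. \tag{7}$$

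Nongrazing paths correspond to $\Delta\times Y^\circ$, where $Y^\circ=\{w_i\notin M_i\text{ for all }i\}$. This set is dense in $Y$. Indeed, $w_i\in M_i$ forces $w_{i-1}=w_i$, so $M_i$ can be tilted off $w_i$ while still containing $x$. Hence **regular paths are dense in $\mathcal X$**. Together with (6) and the compactness of $\mathcal X$, this proves (a).

### Generic fibres

We use Hardt's theorem [BCR, Theorem 9.3.2]. For a semialgebraic subset $\mathcal X'\subset\mathcal X$, it gives a finite semialgebraic partition of $\mathcal G$ such that the pair $(\mathcal X,\mathcal X')$ is a product over each piece.

Suppose $\mathcal X'$ is dense in $\mathcal X$. Then it is dense over the interior of each piece. By the product structure, it is dense in every fibre over those interiors, hence in a generic fibre. Taking $\mathcal X'$ to be the regular paths and using (6) gives $\overline{\mathcal R(I)}=\mathcal E(I)$ for generic $I$.

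Write $n_i=\dim L_i$ and $d_i=n-n_i$. The space $Y^\circ$ is an iterated analytic fibre bundle. One first chooses $(x,w_0)$, with $2n-3$ parameters. Then, for each $i$, one chooses:

- $M_i\ni x$ with $w_{i-1}\notin M_i$, with $(n_i-1)d_i$ parameters;
- $w_i$, on a sphere of dimension $d_i-1$.

So $\dim(\Delta\times Y^\circ)=2n-3+\dim\mathcal G$. By Sard's theorem and semialgebraicity, a generic $I$ is a regular value of the projection to $\mathcal G$ restricted to every face. Its fibre is then a manifold with corners, as claimed in (b).

### Strict trajectories

Suppose all codimensions are at least two, and include $L_{k+1},\dots,L_m$ as extra parameters. Let $\Pi_i$ be the plane of $\gamma_i$.

A regular path is strict if $\Pi_i\cap L_j=0$ whenever $L_j$ is not listed at an end of arc $i$. Indeed, a subspace listed at an end meets $\Pi_i$ in a line. It therefore meets the arc, which is shorter than $\pi$, only at that end.

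All the choices in the bundle description above are now connected, so the regular paths form a connected analytic manifold. Each condition $\Pi_i\cap L_j\ne0$ is analytic. It is therefore nowhere dense as soon as it fails in one example.

For $j>k$, choose $L_j$ generically. For $j\le k$, take a path with a single corner, at the end of arc $i$ that leads towards $x_j$, and let the path change plane there. This is possible because the normal component of the tangent can be rotated. Then $x_j\notin\Pi_i$ and there is no corner at $x_j$. So $L_j$ can be a generic subspace through $x_j$, and such a subspace meets $\Pi_i$ only in $0$.

The paths satisfying all these conditions thus form a dense semialgebraic set $\mathcal X'$, and Hardt's theorem applies as before.

### Three bodies

Here $E=\mathbb R^2\otimes\mathbb R^d$ and $L_i=\eta_i\otimes\mathbb R^d$ for unit vectors $\eta_i\in\mathbb R^2$. Choose their signs so that $\langle\eta_i,\eta_{i+1}\rangle=\cos\theta_i$. For the pairs $12$ and $23$, one has
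$$\cos^2\theta=\frac{m_1m_3}{(m_1+m_2)(m_2+m_3)},$$
and similarly for the other pairs. So $0<\theta_i<\pi/2$.

Write the vertices of an elastic path as $x_i=\eta_i\otimes z_i$, and let $\phi_i$ be the angle between $z_i$ and $z_{i+1}$. For $1\le i<k$ we have $\cos a_i=\cos\theta_i\cos\phi_i$. Hence $\theta_i\le a_i\le\pi-\theta_i$, and every path is nongrazing.

The tangents of arc $i$ at its two ends, projected to $L_i$ and $L_{i+1}$ respectively, are
$$\frac{\cos\theta_i}{\sin a_i}\,\eta_i\otimes(z_{i+1}-z_i\cos\phi_i),\qquad\frac{\cos\theta_i}{\sin a_i}\,\eta_{i+1}\otimes(z_{i+1}\cos\phi_i-z_i).$$
Both have squared norm $1-\sin^2\theta_i/\sin^2a_i$. The reflection laws at $x_2,\dots,x_{k-1}$ therefore say precisely that
$$\sin a_i=\mu\sin\theta_i\quad(1\le i<k)\qquad\text{for a common }\mu\ge1, \tag{8}$$
and that the $z_i$ advance by the angles $\phi_i$ along one oriented great circle. If $\mu=1$, every $\phi_i$ is $0$ or $\pi$, and any great circle through $z_1$ serves.

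So all elastic paths are obtained continuously from the following independent data:

- a solution of (8) with $T:=\sum_{i=1}^{k-1}a_i\le\pi$;
- a point $z_1$ and an oriented great circle through it;
- the directions of the normal components of the two end arcs;
- a splitting $a_0+a_k=\pi-T$.

It follows that a path lies in $\overline{X^{\rm reg}}$ exactly when its solution of (8) is a limit of solutions with $T<\pi$. Solutions with $T<\pi$ exist if and only if $\sum\theta_i<\pi$. Assume this, and consider a solution with $T=\pi$. There are three cases.

1. *All $a_i\le\pi/2$.* Then $\mu>1$, since $\sum\theta_i<\pi$. Decreasing $\mu$, with $a_i=\arcsin(\mu\sin\theta_i)$, decreases $T$.

2. *Some $a_j>\pi/2$, and $k\ge4$.* The other interior arcs number at least two, and their sum is less than $\pi/2$. Thus
$$\mu\frac{dT}{d\mu}=\sum_{i\ne j}\tan a_i-\tan\sum_{i\neq j}a_i<0,$$
and increasing $\mu$ decreases $T$.

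3. *Some $a_j>\pi/2$, and $k=3$.* Then $\sin a_1=\sin a_2$, so $\theta_1=\theta_2$. Every solution with $T<\pi$ has $a_1=a_2$, so the given solution is not a limit of them.

With (6), this proves (c) for $\mathcal R$.

It remains to see that strict paths are dense among regular ones. First perturb so that $\mu>1$. Then $z_i$ and $z_{i+1}$ are independent, so the only rank-one tensors on an interior arc are its endpoints.

The tangent of the first arc at $x_1$ is $\eta_1\otimes y+\eta_1^\perp\otimes y'$. Here $0\ne y\perp z_1$, and $y'$ is free on a sphere of dimension $d-1\ge1$. This arc can meet another collision subspace $(s\eta_1+\eta_1^\perp)\otimes\mathbb R^d$ only if $s\langle y,y'\rangle=|y|^2$. That fails for generic $y'$. The last arc is treated in the same way. ∎

Genericity cannot be dropped in (b). For three equal masses and $k=4$ we have $\sum\theta_i=\pi$, so $\mathcal R(I)$ is empty while $\mathcal E(I)$ is not.

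## 6. Proof of Theorem 4

**(a)** By Lemma 5, $\Lambda_I$ is the graph of $\partial f_I$, up to the sign of $p_0$. By Moreau's theorem [M], the graph of the subdifferential of a finite convex function on $\mathbb R^{2n}$ is parametrized by $y\mapsto(G(y),y-G(y))$, where $G$ is a 1-Lipschitz gradient map. It is therefore a Lipschitz Lagrangian homeomorphic to $\mathbb R^{2n}$.

Suppose an $I$-chain ends at $(B,p)$ and a $J$-chain starts there. The two edges at $B$ lie in the convex cone $N_P(p)$, and so does their sum. Deleting $B$ thus gives an $IJ$-chain. Conversely, an $IJ$-chain splits at $B=q_k$, where $k$ is the length of $I$. This proves the composition law.

For (b) and (c), let $\mathcal A\subset\mathcal C$ be nonempty. Call a word in $\mathcal A$ *saturated* if it can be cut into $b$ consecutive blocks, each containing every letter of $\mathcal A$.

**Lemma 7.** *If $I$ is saturated, then $f_I=f_{(\bigcap\mathcal A)}$, and the polygon of every $I$-chain has at most one corner.*

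*Proof.* Fix $A$ and $B$. Take a chain between them for the single scatterer $\bigcap\mathcal A$, with vertex $q$ and momenta $p$ and $p+u$. By Lemmas 5 and 6, it suffices to construct an $I$-chain with these end momenta and with all vertices equal to $q$. This is trivial if $u=0$.

Otherwise, $u/|u|$ is a subgradient of $d(\cdot,\bigcap\mathcal A)$ at $q$. By nondegeneracy it is also a subgradient of $\kappa\max_Cd(\cdot,C)$ there. The subdifferential of this maximum at $q$ is the convex hull of the sets $N_C(q)\cap\{|\cdot|\le1\}$. Hence
$$u=\sum_{C\in\mathcal A}u_C,\qquad u_C\in N_C(q),\qquad\sum|u_C|\le\kappa|u|.$$

Put $K=\lceil2m\kappa^2\beta/\alpha\rceil$, $\ell=|\mathcal A|$ and $p(s)=p+su$. For $s=0,\frac1K,\dots,\frac{K-1}K$, move from $p(s)$ to $p(s+\frac1K)$ by adding the vectors $u_C/K$ one at a time. Add them in increasing order of $\langle\nabla H(p(s)),u_C\rangle$.

We claim that every intermediate point lies in $P$. Let $y$ be reached after $j$ additions, $0<j<\ell$, and put $s'=s+j/(\ell K)$. By the ordering and by convexity,
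$$\langle\nabla H(p(s)),y-p(s)\rangle\le\langle\nabla H(p(s)),p(s')-p(s)\rangle\le H(p(s'))-H(p(s)).$$
Also $|y-p(s)|\le\kappa|u|/K$. The two inequalities in (1) now give
$$H(y)\le H(p(s'))+\frac{\beta\kappa^2|u|^2}{2K^2}\le1-\frac\alpha2s'(1-s')|u|^2+\frac{\beta\kappa^2|u|^2}{2K^2}.$$
Since $s'(1-s')\ge1/(2mK)$, the choice of $K$ gives $H(y)\le1$, as claimed.

We have joined $p$ to $p+u$ within $P$ by at most $mK=b$ jumps, each lying in some $N_C(q)$. Make the $i$-th jump at an occurrence of its letter in the $i$-th block, and make all other jumps zero. This is the required chain. ∎

Now take an unsaturated word in $\mathcal A$. Repeatedly cutting off the shortest prefix that contains all letters writes it as
$$U_0C^{(1)}U_1\cdots C^{(j)}U_j,\qquad j<b, \tag{9}$$
where the $C^{(i)}$ are letters and each $U_i$, possibly empty, omits a letter of $\mathcal A$.

**(b)** Use induction on $|\mathcal A|$. By Lemma 7, all saturated words give the same relation $\Lambda_I$. By (9), the composition law and the induction hypothesis, the unsaturated words give finitely many. Finally, $\widehat{\mathcal R}(I)$ is determined by $\Lambda_I$, $C_1$ and $C_k$.

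**(c)** Such a chain has a corner at every vertex. Any run of consecutive vertices, together with its two neighbours, is again a chain. Since $b\ge2$, Lemma 7 shows that no consecutive subword of its itinerary is saturated, for any alphabet.

By (9) and induction on $\ell$, a consecutive subword using at most $\ell$ letters has length at most
$$b(b^{\ell-1}-1)+(b-1)=b^\ell-1.$$
Taking $\ell=m$ gives $k<b^m$. ∎

## References

- [BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
- [BFK] D. Burago, S. Ferleger, A. Kononenko, Uniform estimates on the number of collisions in semi-dispersing billiards, *Ann. of Math.* 147 (1998), 695–708.
- [BI] R. Barinov, S. Ivanov, Local finiteness of the number of reflections in semi-dispersing Minkowski billiards, arXiv:2608.12618.
- [Bo] S. Bolotin, Degenerate billiards, arXiv:1606.06708; Degenerate billiards in celestial mechanics, arXiv:1612.08907.
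- [CS] C. Chandler, H. P. Stapp, Macroscopic causality conditions and properties of scattering amplitudes, *J. Math. Phys.* 10 (1969).
- [FKM] J. Féjoz, A. Knauf, R. Montgomery, Lagrangian relations and linear point billiards, *Nonlinearity* 30 (2017); arXiv:1606.01420. Statements and numbering refer to the June 2016 preprint.
- [G] S. Gasiorek, Counting collisions in an $N$-billiard system using angles between collision subspaces, *SIGMA* 16 (2020), 119.
- [GT] E. Gutkin, S. Tabachnikov, Billiards in Finsler and Minkowski geometries, *J. Geom. Phys.* 40 (2002).
- [M] J.-J. Moreau, Proximité et dualité dans un espace hilbertien, *Bull. Soc. Math. France* 93 (1965).
- [Ph] F. Pham, Singularités des processus de diffusion multiple, *Ann. Inst. H. Poincaré A* 6 (1967).
- [R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
- [V] A. Vasy, Propagation of singularities in many-body scattering in the presence of bound states, *J. Funct. Anal.* 184 (2001); arXiv:math/9910033.
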